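\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\bM}{\mathbf M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\vep}{\varepsilon}

\title[Equilibrium states for Lorenz attractors]{A short proof of the uniqueness of equilibrium states for Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacifico, Yang and Yang proved that, for a $C^1$ open and dense set of vector fields, a H\"older potential has exactly one equilibrium state on each Lorenz attractor, provided that no point mass at a singularity is an equilibrium state. We give a short proof, in every dimension, based on one shadowing lemma and a count of returning orbit segments. It needs no Bowen property, no decomposition with a pressure gap, and no symbolic coding.
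\end{abstract}

\maketitle

\section{Introduction and statement}

The attractor found by Lorenz~\cite{Lo} is the basic example of a flow whose recurrent orbits accumulate on a singularity. Orbits slow down without bound near that point, so Bowen's theory of equilibrium states~\cite{B74} does not apply directly. This note shows that uniqueness can nevertheless be proved without any local analysis of the singularities.

Let $\bM$ be a closed Riemannian manifold and $\mathscr X^1(\bM)$ the space of its $C^1$ vector fields, with the $C^1$ topology. We write $\varphi_t$ for the flow of $X\in\mathscr X^1(\bM)$ and $\Sing(X)$ for the set of its zeros. A compact invariant set $\Lambda$ is a \emph{Lorenz attractor} if:
\begin{enumerate}
\item it is \emph{sectional-hyperbolic}: there is a continuous invariant dominated splitting $T_\Lambda\bM=E^s\oplus E^{cu}$, with $\dim E^{cu}\ge2$, such that $D\varphi_t$ contracts $E^s$ and expands the area of every $2$-plane in $E^{cu}$, both at a uniform exponential rate;
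\item it is transitive;
\item it is attracting: $\Lambda=\bigcap_{t>0}\varphi_t(U)$ for some neighborhood $U$ of $\Lambda$.\footnote{The announcement~\cite{PYYa} words this condition in terms of $\omega$-limit sets. We use the formulation of the complete version~\cite{PYYb} and of~\cite{CY}. As in~\cite{PYYb}, the pressure is that of the flow restricted to $\Lambda$.}
\end{enumerate}
The pressure of a continuous function $\phi$ on $\Lambda$ is
$$
P(\phi)=\sup_\mu\Big(h_\mu(\varphi_1)+\int\phi\,d\mu\Big),
$$
where $\mu$ ranges over the flow-invariant probability measures on $\Lambda$. The measures attaining the supremum are the \emph{equilibrium states}. We reprove the following results of Pacifico, Yang and Yang.

\begin{main}[\cite{PYYa,PYYb}]\label{m.A}
There is an open and dense set $\cR\subset\mathscr X^1(\bM)$ with the following property. If $\Lambda$ is a Lorenz attractor of $X\in\cR$, and $\phi:\bM\to\RR$ is H\"older continuous with
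$$
\phi(\sigma)<P(\phi)\quad\text{for all }\sigma\in\Sing(X)\cap\Lambda,
$$
then $\phi$ has exactly one equilibrium state on $\Lambda$.
\end{main}

\begin{maincor}\label{m.B}
Each Lorenz attractor of each $X\in\cR$ carries exactly one measure of maximal entropy.
\end{maincor}

Both follow from a statement about a single vector field.

\begin{main}\label{m.C}
Let $\Lambda$ be a sectional-hyperbolic set of $X\in\mathscr X^1(\bM)$. Assume that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Lambda$ has a neighborhood $U$ such that every periodic orbit contained in $U$ is contained in $\Lambda$;
\item for all periodic orbits $\gamma,\gamma'\subset\Lambda$ there is $z\in\Lambda$ with $\alpha(z)=\gamma$ and $\omega(z)=\gamma'$.
\end{enumerate}
Then every H\"older continuous $\phi:\bM\to\RR$ has an equilibrium state on $\Lambda$. Apart from point masses at singularities, it has at most one ergodic equilibrium state.
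\end{main}

The original proof of Theorem~\ref{m.A} verifies a refinement~\cite{PYYc} of the Climenhaga--Thompson criterion~\cite{CT}. This requires specification on a large family of orbit segments, bounded distortion on whole Bowen balls, and a decomposition of orbit segments with a pressure gap. The same scheme is extended to star flows in~\cite{PYYd}, where the homoclinic relation of periodic orbits already appears as a hypothesis. Uniqueness among the non-atomic ergodic equilibrium states, with no condition on $\phi(\sigma)$, is posed as a conjecture in~\cite{PYYb}; for dimension three see Leplaideur~\cite{Le}. For $C^{1+\beta}$ vector fields, Li and Liu~\cite{LL} and Buzzi, Crovisier, Lima, Luo and Yang~\cite{BCLLY} recently obtained uniqueness among homoclinically related hyperbolic measures by constructing countable Markov codings. Those results do not cover $C^1$ vector fields.

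Our proof of Theorem~\ref{m.C} quotes only classical facts. Section~\ref{s.crit} shows that it is enough to glue orbit segments whose endpoints lie in some set of positive measure, however small. Section~\ref{s.proof} finds such a set from the flow speed alone. To pass to Theorem~\ref{m.A} we use one topological result, by Crovisier and Yang. We use it as published, whereas~\cite{PYYa} needs a strengthening of their work.

\begin{theorem}[{\cite[Theorem B]{CY}}]\label{t.CY}
There is an open and dense set $\cR\subset\mathscr X^1(\bM)$ such that, for $X\in\cR$, every sectional-hyperbolic Lyapunov stable chain recurrence class that is not a single singularity is a homoclinic class, and any two of its periodic orbits are homoclinically related.
\end{theorem}

\section{A gluing criterion for the uniqueness of equilibrium states}\label{s.crit}

In this section $(\varphi_t)$ is a continuous flow of finite entropy on a compact metric space $\Lambda$, $f=\varphi_1$, and $\phi$ is continuous. Put
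$$
\Phi(x,t)=\int_0^t\phi(\varphi_ux)\,du,\qquad d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy).
$$
Balls are open, and a set is $(n,\vep)$-separated if its points are at mutual $d_n$-distance at least $\vep$. Let $Z_n(A,\vep)$ be the supremum of $\sum_{x\in E}e^{\Phi(x,n)}$ over the $(n,\vep)$-separated sets $E\subset A$. By the variational principle,
\begin{equation}\label{e.vp}
\limsup_{n\to\infty}\tfrac1n\log Z_n(\Lambda,\vep)\le P(\phi)\quad\text{for every }\vep>0.
\end{equation}

For an $f$-ergodic measure $\mu$ and $\xi\in(0,1)$, let $h_\mu(\vep,\xi)=\liminf_n\frac1n\log N_n$, where $N_n$ is the least number of $d_n$-balls of radius $\vep$ whose union has measure at least $\xi$. Katok's formula~\cite[Theorem 1.1]{K} says that $h_\mu(\vep,\xi)$ increases to $h_\mu(f)$ as $\vep\to0$. We say that $\mu$ has \emph{full entropy at scale $\vep$} if $h_\mu(\vep,\xi)=h_\mu(f)$ for all $\xi$. This property passes to smaller scales.

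A \emph{$K$-loop} is a pair $(x,n)$ with $n$ a positive integer and $x,f^nx\in K$. The set $K$ has the \emph{gluing property at scale $\delta$} if there is an integer $\tau\ge1$ such that, for any $K$-loops $(x_1,n_1),\dots,(x_m,n_m)$ with all $n_j\ge\tau$, there are $y\in\Lambda$ and real times $0=t_1<\dots<t_m$ satisfying:
\begin{enumerate}[label=(G\arabic*)]
\item the gaps $t_{j+1}-t_j-n_j$ lie in $[0,\tau]$;
\item $d(\varphi_{t_j+t}y,\varphi_tx_j)\le\delta$ for $0\le t\le n_j$;
\item $\Phi(\varphi_{t_j}y,n_j)\ge\Phi(x_j,n_j)-1$.
\end{enumerate}
Condition (G3) concerns only the chosen point $y$, and not a whole Bowen ball.

\begin{theorem}\label{t.crit}
Let $\mu,\nu$ be equilibrium states of $\phi$ that are ergodic for $f$. Suppose that:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\mu$ and $\nu$ have full entropy at some scale $\vep_0>0$;
\item for every $\delta>0$, some compact set $K$ with $\mu(K)>0$ and $\nu(K)>0$ has the gluing property at scale $\delta$.
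\end{enumerate}
Then $\mu=\nu$.
\end{theorem}

We will join segments typical for $\mu$ to segments typical for $\nu$, and obtain too many orbits by moving the junction. This idea is due to Pavlov~\cite{Pav}; see also Wang and Wu~\cite{WW}. In those works the weight of the typical segments is bounded from below by means of an upper bound for the partition sums of the whole space. The next lemma replaces that step and needs no such bound. The use of a divergent series was suggested by the Poincar\'e series argument of~\cite{DOP}, and the sum over sets of cutting times resembles the entropy production argument of~\cite{BCFT}.

Subtracting a constant from $\phi$, we assume in the rest of this section that $P(\phi)=0$.

\subsection{A lower bound for loops}

\begin{lemma}\label{l.lower}
Let $\mu$ be an $f$-ergodic equilibrium state with full entropy at scale $2\vep$, and let $K$ be compact with $\mu(K)>\kappa>0$. Then for every $s>0$,
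$$
W:=\sum_{n\ge1}Z_n(K\cap f^{-n}K,\vep)\,e^{-sn}\ \ge\ \frac1{e^{s/\kappa}-1}.
$$
\end{lemma}

\begin{proof}
For each $n$, pick a point maximizing $\Phi(\cdot,n)$ on the compact set $K\cap f^{-n}K$, remove its $d_n$-ball of radius $\vep$, and repeat until nothing is left. The chosen points form a finite $(n,\vep)$-separated set $E_n$. Every $K$-loop $(x,n)$ then has a \emph{representative} $(\bar x,n)$ with
$$
\bar x\in E_n,\qquad d_n(x,\bar x)<\vep,\qquad\Phi(x,n)\le\Phi(\bar x,n).
$$

Fix $\beta>0$. For $N\ge1$ write $J(x)=\{0<i<N:f^ix\in K\}$ and
$$
A_N=\Big\{x\in K\cap f^{-N}K:\ \#J(x)\ge\kappa N,\ \ \tfrac1N\Phi(x,N)\ge\textstyle\int\phi\,d\mu-\beta\Big\}.
$$
By ergodicity, $\limsup_N\mu(K\cap f^{-N}K)\ge\mu(K)^2$, and the two inequalities defining $A_N$ hold on sets of measure tending to $1$. So $\mu(A_N)\ge\kappa^2$ for infinitely many $N$. Take such an $N$, large, and a maximal $(N,2\vep)$-separated set $E\subset A_N$. The $d_N$-balls of radius $2\vep$ centered on $E$ cover $A_N$, so $\#E\ge e^{N(h_\mu(f)-\beta)}$. Since $h_\mu(f)+\int\phi\,d\mu=0$,
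\begin{equation}\label{e.typ}
\sum_{x\in E}e^{\Phi(x,N)}\ge e^{-2\beta N}.
\end{equation}

Given $x\in E$ and any subset $S\subset J(x)$, cut $(x,N)$ at the times in $S$ and replace each of the $\#S+1$ resulting loops by its representative. This list of representatives determines $S$, through the lengths. It also determines $x$, since two points with the same list are at $d_N$-distance less than $2\vep$.

We may assume $W<\infty$. For $q>0$ with $qW<1$, we get from~\eqref{e.typ} and this injectivity that
$$
q(1+q)^{\kappa N}e^{-(s+2\beta)N}\le\sum_{x\in E}\ \sum_{S\subset J(x)}q^{\#S+1}e^{\Phi(x,N)-sN}\le\sum_{k\ge1}(qW)^k.
$$
The right side is finite and independent of $N$. Hence $\kappa\log(1+q)\le s+2\beta$, and letting $\beta\to0$ gives $q\le e^{s/\kappa}-1$. This holds whenever $qW<1$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t.crit}}

Suppose $\mu\ne\nu$. Take a continuous $\psi$ with $\int\psi\,d\mu>1$ and $\int\psi\,d\nu<0$. Fix $0<\delta\le\vep_0/8$ such that $d(x,y)\le3\delta$ implies $|\psi(x)-\psi(y)|<1$, and take $K$ and $\tau$ from (II). By Birkhoff's theorem, for a large integer $L_0$ the compact sets
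\begin{align*}
K_\mu&=\Big\{x\in K:\ \textstyle\int_{-t}^0\psi(\varphi_ux)\,du\ge t\ \text{ for all }t\ge L_0\Big\},\\
K_\nu&=\Big\{x\in K:\ \textstyle\int_0^t\psi(\varphi_ux)\,du\le0\ \text{ for all }t\ge L_0\Big\}
\end{align*}
satisfy $\mu(K_\mu)>0$ and $\nu(K_\nu)>0$. Put $Z^\mu_k=Z_k(K_\mu\cap f^{-k}K_\mu,4\delta)$, and define $Z_k^\nu$ likewise. We claim that there is a constant $B$ with
\begin{equation}\label{e.upper}
\sum_{k=\tau}^{n-\tau}Z^\mu_kZ^\nu_{n-k}\le B\quad\text{for all }n\ge2\tau.
\end{equation}
This finishes the proof. Indeed, it gives
$$
\Big(\sum_{k\ge\tau}Z_k^\mu e^{-sk}\Big)\Big(\sum_{k\ge\tau}Z_k^\nu e^{-sk}\Big)\le\frac Bs,
$$
whereas by Lemma~\ref{l.lower} each factor is at least a positive constant times $1/s$ as $s\to0$.

To prove~\eqref{e.upper}, fix $n$ and choose, for each $k$, arbitrary $(k,4\delta)$-separated sets $E_k^\mu\subset K_\mu\cap f^{-k}K_\mu$ and $E_k^\nu\subset K_\nu\cap f^{-k}K_\nu$. Consider all lists $(k_j,x_j,x_j')_{j=1}^m$ with
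$$
\tau\le k_j\le n-\tau,\qquad x_j\in E^\mu_{k_j},\qquad x'_j\in E^\nu_{n-k_j}.
$$
For each list, glue the $2m$ loops $(x_1,k_1),(x_1',n-k_1),(x_2,k_2),\dots$ to get a point $y$. Let $G_i$ be the total length of the gaps before the $i$th loop. Thus $y$ starts to follow $x_j$ at time $(j-1)n+G_{2j-1}$, and $x_j'$ at time $(j-1)n+k_j+G_{2j}$. All the loops end before time $N=m(n+2\tau)$, and
\begin{equation}\label{e.weight}
\Phi(y,N)\ge\sum_{j=1}^m\big(\Phi(x_j,k_j)+\Phi(x'_j,n-k_j)\big)-2m(1+\tau\|\phi\|_\infty).
\end{equation}

Let $L=L_0+\tau+1$, and take $\eta\in(0,1)$ such that $d(\varphi_tx,x)\le\delta$ for all $x$ and $|t|\le\eta$. The \emph{type} of a list consists of the residues $k_j\bmod L$ and the integers $\lfloor G_i/\eta\rfloor$. There are at most $L^m(\tau/\eta+2)^{2m}$ types. We show that two different lists of the same type give points $y,\tilde y$ with
\begin{equation}\label{e.sep}
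d(\varphi_ty,\varphi_t\tilde y)\ge\delta\quad\text{for some }t\in[0,N).
\end{equation}
Mark the data of the second list with tildes, so that $|G_i-\tilde G_i|<\eta$ for all $i$. Let $j$ be an index where the lists differ.

\emph{Case 1: $k_j=\tilde k_j$.} Then $x_j\ne\tilde x_j$ or $x'_j\ne\tilde x'_j$. These two loops are $4\delta$ apart at some moment, and $y,\tilde y$ start to follow them at times differing by less than $\eta$. So~\eqref{e.sep} follows from (G2) and the choice of $\eta$.

\emph{Case 2: $k_j\ne\tilde k_j$.} By symmetry we may assume $\tilde k_j\ge k_j+L$. Put
$$
a=(j-1)n+k_j+G_{2j},\qquad b=(j-1)n+\tilde k_j+\tilde G_{2j-1}.
$$
Then $b-a\ge L-\tau-\eta\ge L_0$. Throughout $[a,b]$, the point $y$ follows an initial part of the loop of $x_j'$, which starts in $K_\nu$. The average of $\psi$ on this part is at most $0$. Over the same interval, $\tilde y$ follows a final part of the loop of $\tilde x_j$, which ends in $K_\mu$. The average of $\psi$ on this part is at least $1$. The two parts are therefore more than $3\delta$ apart at some moment, and~\eqref{e.sep} follows.

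By~\eqref{e.sep} and uniform continuity of the flow, the lists of one type give distinct points forming an $(N,\delta')$-separated set, where $\delta'>0$ depends only on $\delta$. Exponentiating~\eqref{e.weight}, summing over all lists, and taking the supremum over the sets $E_k^\mu,E_k^\nu$, we obtain
$$
\Big(\sum_{k=\tau}^{n-\tau}Z^\mu_kZ^\nu_{n-k}\Big)^m\le B^m\,Z_{m(n+2\tau)}(\Lambda,\delta'),
$$
where $B=L(\tau/\eta+2)^2e^{2+2\tau\|\phi\|_\infty}$. Take $m$th roots and let $m\to\infty$. Since $P(\phi)=0$, \eqref{e.vp} gives~\eqref{e.upper}.\qed

\section{Proof of the main theorems}\label{s.proof}

Let $\Lambda$ and $\phi$ be as in Theorem~\ref{m.C}. We verify Assumption (I) in Section~\ref{ss.ent}, and Assumption (II) in Sections~\ref{ss.sh} and~\ref{ss.gl}.

Replacing $(X,\phi)$ by $(TX,T\phi)$ with $T>0$ changes neither the hypotheses nor the equilibrium states. Taking any large $T$, we may assume that
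\begin{equation}\label{e.hyp}
\|D\varphi_t|_{E^s_x}\|\le16^{-t}\min\{1,\mathrm m(D\varphi_t|_{E^{cu}_x})\},\qquad|\det D\varphi_t|_V|\ge16^t
\end{equation}
for all $t\ge1$, $x\in\Lambda$ and $2$-planes $V\subset E^{cu}_x$. Here $\mathrm m(A)=\|A^{-1}\|^{-1}$. Scaling the metric, we also assume $|X|\le1$. We keep the notation $f$, $\Phi$, $d_n$. The letter $C$ denotes constants that depend only on $X$, $\Lambda$ and $\phi$.

With $L_X=1+\sup\|\nabla X\|$, the function $|X|$ is $L_X$-Lipschitz, and
\begin{equation}\label{e.speed}
e^{-L_X|t|}|X(x)|\le|X(\varphi_tx)|\le e^{L_X|t|}|X(x)|.
\end{equation}
Also $X(x)\in E^{cu}_x$ on $\Lambda$. Indeed, the $E^s$-component of $X$ is invariant and bounded, while nonzero vectors of $E^s$ grow without bound in backward time.

\subsection{Entropy at a fixed scale}\label{ss.ent}

The next proposition follows from the entropy expansiveness of $\Lambda$, proved in~\cite[Theorem A]{PYY}, together with~\cite{B72} and Katok's formula. A reader who takes entropy expansiveness as known, as~\cite{PYYa} does, may skip the proof. We give a direct one, which applies Ruelle's counting argument~\cite{Ru} to $f^{-1}$ inside a Bowen ball; compare~\cite{LVY}.

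\begin{proposition}\label{p.ent}
There is $\vep_0>0$ such that every $f$-ergodic measure $\mu$ on $\Lambda$ has full entropy at scale $\vep_0$.
\end{proposition}

\begin{proof}
For nearby $y,z\in\Lambda$ write $\exp_y^{-1}z=v^s+v^{cu}$, and call the pair $(y,z)$ \emph{steep} if $|v^s|>|v^{cu}|$. By~\eqref{e.hyp} there is $\vep_0>0$ such that $f^{-1}$ sends each steep pair at distance at most $2\vep_0$ to a steep pair, and at least doubles $|v^s|$. So if $y,z$ lie in a $d_N$-ball $B\subset\Lambda$ of radius $\vep_0$ and $(f^iy,f^iz)$ is steep for some $0\le i<N$, then $d(f^iy,f^iz)\le C2^{-i}$.

Fix $\ell\ge1$ and put $g(y)=1+\|Df^{-\ell}|_{E^{cu}_y}\|$. Let $\rho$ be small in terms of $\ell$, and $i_0$ large in terms of $\rho$. For $y,z\in B$ and $i_0\le i<N-\ell$,
\begin{equation}\label{e.back}
d(f^{i+\ell}y,f^{i+\ell}z)<\rho\quad\Longrightarrow\quad d(f^iy,f^iz)\le C\,g(f^{i+\ell}y)\,\rho.
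\end{equation}
If the pair at time $i$ is steep, this holds by the choice of $i_0$. Otherwise its distance is at most $2|v^{cu}|$, and~\eqref{e.back} follows by linearizing $f^{-\ell}$ at $f^{i+\ell}y$.

For $0\le j\le k=\lfloor(N-1)/\ell\rfloor$, let $Q_j$ be a maximal $\rho$-separated subset of $f^{j\ell}B$. Give each $z\in B$ a \emph{name} $(q_0,\dots,q_k)$, with $q_j\in Q_j$ and $d(q_j,f^{j\ell}z)<\rho$. For $j\ell\ge i_0$, \eqref{e.back} places $q_j$ within $Cg(q_{j+1})\rho$ of $f^{-\ell}q_{j+1}$. Comparing volumes, $q_{j+1}$ leaves at most $G(q_{j+1})$ choices for $q_j$, where $G=Cg^{\dim\bM}\ge1$. Summing successively over $q_0,q_1,\dots,q_k$ gives
\begin{equation}\label{e.names}
\sum_{\text{names}}\ \prod_{j=1}^kG(q_j)^{-1}\le D,
\end{equation}
with $D$ independent of $N$ and $B$. For small $\rho$ we also have $G(q_j)\le2G(f^{j\ell}z)$.

We may assume $\mu(\Sing(X))=0$, since otherwise $h_\mu(f)=0$. Then $\mu$ has no negative Lyapunov exponent in $E^{cu}$. For the vector $X$ this follows from recurrence. Any vector not parallel to $X$ with negative exponent would span with $X$ a plane of shrinking area. By the theorems of Oseledets and of dominated convergence,
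$$
\chi_\ell:=\frac1\ell\int\log(2G)\,d\mu\longrightarrow0\quad\text{as }\ell\to\infty.
$$
By Markov's inequality, $\prod_{j=1}^k2G(f^{j\ell}z)\le e^{2N\chi_\ell/\xi}$ outside a set of measure at most $\xi/2$. By~\eqref{e.names}, the points of $B$ outside this set have at most $De^{2N\chi_\ell/\xi}$ names. Points with the same name are at $d_N$-distance less than $\rho'=2\rho\operatorname{Lip}(f)^\ell$. Hence
$$
h_\mu(\rho',\xi/2)\le h_\mu(\vep_0,\xi)+2\chi_\ell/\xi.
$$
Let $\rho\to0$, use Katok's formula, and then let $\ell\to\infty$.
\end{proof}

\subsection{The shadowing property}\label{ss.sh}

For $c\in(0,1)$ consider the compact set
$$
\Lambda_c=\{x\in\Lambda:\ |X(\varphi_tx)|\ge c\,2^{-|t|}\text{ for all }t\in\RR\}.
$$
These sets will serve as Pesin blocks. The following is a variant of Liao's shadowing lemma (see~\cite{GY}) and of Katok's closing lemma~\cite{K}. The idea of measuring distances against the flow speed is Liao's.

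\begin{proposition}\label{p.sh}
For all $c,\delta\in(0,1)$ there is $\rho=\rho(c,\delta)>0$ with the following property. Suppose that points $x^k$ and real times $T_k\ge1/c$, indexed by $k\in\ZZ/m\ZZ$, satisfy
$$
x^k,\ \varphi_{T_k}x^k\in\Lambda_c,\qquad d(\varphi_{T_k}x^k,x^{k+1})<\rho.
$$
Then there are periodic points $y^k\in\Lambda$ and times $T'_k$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi_{T_k'}y^k=y^{k+1}$ and $|T'_k-T_k|\le\delta$;
\item $d(\varphi_ty^k,\varphi_tx^k)\le\delta\,|X(\varphi_tx^k)|$ for $0\le t\le T_k+1$;
\item $|\Phi(y^k,T_k)-\Phi(x^k,T_k)|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will choose a small $r>0$ in terms of $c$ and $\delta$, and then $\rho$ in terms of $r$.

\emph{Step 1: the rates.} For $x\in\Lambda\setminus\Sing(X)$ let $F_x=E^{cu}_x\cap X(x)^\perp$. The projections $\pi^s,\pi^u,\pi^c$ of the splitting
$$
T_x\bM=E^s_x\oplus F_x\oplus\RR X(x)
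$$
are uniformly bounded. Cut each segment $(x^k,T_k)$ into $\lfloor T_k\rfloor$ equal steps. Number all the steps cyclically, and let step $i$ have initial point $x_i$ and length $\ell_i\in[1,2]$. Then $\varphi_{\ell_i}x_i=x_{i+1}$, except possibly at the last step of a segment, which we call a \emph{jump}. Put
$$
b_i=\mathrm m(\pi^uD\varphi_{\ell_i}|_{F_{x_i}}),\qquad a_i=16^{-\ell_i}\min\{1,b_i\}.
$$
The inverse of $\pi^uD\varphi_{\ell_i}|_F$ is $\pi^uD\varphi_{-\ell_i}|_F$, so $b_i\ge\mathrm m(D\varphi_{\ell_i}|_{E^{cu}_{x_i}})$. In particular $a_i\ge1/C$. Applying~\eqref{e.hyp}, with planes that contain $X(x_i)$, we get
\begin{equation}\label{e.rates}
\|D\varphi_{\ell_i}|_{E^s_{x_i}}\|\le a_i,\qquad b_i\ge16^{\ell_i}\,\frac{|X(x_i)|}{|X(\varphi_{\ell_i}x_i)|}.
\end{equation}

\emph{Step 2: the radii.} Consider one segment $(x,T)$, with steps $0,\dots,n-1$ of length $\ell$. For $0\le i\le n$ define
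$$
r_i=r\max\Big\{\prod_{0\le j<i}2a_j,\ \prod_{i\le j<n}\frac2{b_j}\Big\}.
$$
The first product is at most $8^{-\ell i}$. By~\eqref{e.rates} and telescoping, the second is at most $8^{-\ell(n-i)}/|X(x_i)|$. Since $8^{-T}\le c$, we have $r_0=r_n=r$, so the radii of the different segments fit into one cyclic sequence.

Both ends of the segment are in $\Lambda_c$, so $|X(x_i)|\ge c\,2^{-\ell\min\{i,n-i\}}$. Therefore
\begin{equation}\label{e.small}
r_i\le\frac{r_i}{|X(x_i)|}\le r\max\{c^{-1}4^{-\ell i},\,c^{-2}2^{-\ell(n-i)}\}\le rc^{-2}\,2^{-\min\{i,n-i\}}.
\end{equation}
From $i$ to $i+1$ the two products are multiplied by $2a_i$ and $b_i/2$ respectively, and $2a_i\le b_i/2$. Hence
\begin{equation}\label{e.ratio}
2a_ir_i\le r_{i+1}\le\tfrac12b_ir_i.
\end{equation}
In particular $r_i\le Cr_{i+1}$. Fix $C_1$, depending only on $X$, such that $\|D\varphi_{\ell_i}\|\,r_i\le(C_1-1)r_{i+1}$ for all $i$.

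\emph{Step 3: linearization.} Fix $\zeta>0$ such that the three projections have norm at most $1/(4\zeta)$. We claim that, if $r$ and then $\rho$ are small enough, then
\begin{align}
|\exp_{x_i}^{-1}\varphi_\theta(\exp_{x_i}v)-v-\theta X(x_i)|&\le\zeta r_i,\label{e.lin1}\\
|\exp_{x_{i+1}}^{-1}\varphi_{\ell_i}(\exp_{x_i}v)-A_iv|&\le\zeta r_{i+1}\label{e.lin2}
\end{align}
whenever $|v|\le2r_i$ and $|\theta X(x_i)|\le C_1r_i$, for linear maps $A_i$ defined below.

In exponential charts $X$ is uniformly Lipschitz. By Gronwall's inequality, the left side of~\eqref{e.lin1} is at most $C|\theta|(|v|+|\theta X(x_i)|)$. Since $|\theta|\le C_1rc^{-2}$ by~\eqref{e.small}, this proves~\eqref{e.lin1}.

Away from jumps take $A_i=D\varphi_{\ell_i}(x_i)$. Then~\eqref{e.lin2} holds for small $r$, even with $\zeta/2$, by the uniform continuity of $D\varphi_t$ for $t\in[1,2]$ and the bound $r_i\le Cr_{i+1}$. At a jump, $\varphi_{\ell_i}x_i$ and $x_{i+1}$ are $\rho$-close points of the compact set $\Lambda_c$, on which the splitting is continuous. So there is a linear map $I_i$ between their tangent spaces that sends each of the three summands isometrically to the corresponding one, and whose distance from parallel transport tends to $0$ with $\rho$, uniformly. Take $A_i=I_iD\varphi_{\ell_i}(x_i)$. Here $r_{i+1}=r$, and the change of base point adds an error less than $\zeta r/2$ once $\rho$ is small. This proves the claim.

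\emph{Step 4: a fixed point.} Let $\mathcal B$ be the finite-dimensional compact convex set of cyclic sequences $(s_i,u_i,\theta_i)\in E^s_{x_i}\times F_{x_i}\times\RR$ with
$$
|s_i|\le r_i,\qquad|u_i|\le r_i,\qquad|\theta_iX(x_i)|\le C_1r_i.
$$
Put $y_i=\exp_{x_i}(s_i+u_i)$. By~\eqref{e.lin1} and~\eqref{e.lin2},
\begin{multline}\label{e.defect}
\exp_{x_{i+1}}^{-1}\varphi_{\ell_i}(y_i)-\exp_{x_{i+1}}^{-1}\varphi_{\theta_{i+1}}(y_{i+1})\\
=A_i(s_i+u_i)-s_{i+1}-u_{i+1}-\theta_{i+1}X(x_{i+1})+R_i,
\end{multline}
where $R_i$ is continuous on $\mathcal B$ and each of its three components has norm at most $r_{i+1}/2$. Define a new sequence by
\begin{align*}
s'_{i+1}&=A_is_i+\pi^sR_i,\\
u'_i&=(\pi^uA_i|_{F_{x_i}})^{-1}(u_{i+1}-\pi^uR_i),\\
\theta'_{i+1}X(x_{i+1})&=\pi^c(A_iu_i+R_i).
\end{align*}
By~\eqref{e.rates}, \eqref{e.ratio} and the choice of $C_1$,
$$
|s'_{i+1}|\le a_ir_i+\frac{r_{i+1}}2\le r_{i+1},\quad|u_i'|\le\frac{3r_{i+1}}{2b_i}\le r_i,\quad|\theta'_{i+1}X(x_{i+1})|\le C_1r_{i+1}.
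$$
So we have a continuous map of $\mathcal B$ into itself, and Brouwer's theorem gives a fixed point. Since $A_i$ preserves $E^s$ and $E^{cu}$, all three components of the right side of~\eqref{e.defect} vanish there. Thus
$$
y_{i+1}=\varphi_{\ell_i-\theta_{i+1}}(y_i)\quad\text{for every }i.
$$

\emph{Step 5: the estimates.} Return to one segment $(x,T)$. Put $y=y_0$, $\Theta_i=\theta_1+\dots+\theta_i$ and $T'=T-\Theta_n$, so that $y_i=\varphi_{i\ell-\Theta_i}y$. By~\eqref{e.small},
$$
\sum_{i=1}^n|\theta_i|\le4C_1rc^{-2},
$$
which gives (a) for small $r$. Write $t\in[0,T+1]$ as $i\ell+t'$, with $0\le i<n$ and $0\le t'\le3$. By~\eqref{e.speed} and~\eqref{e.small},
\begin{align*}
d(\varphi_ty,\varphi_tx)=d(\varphi_{t'+\Theta_i}y_i,\varphi_{t'}x_i)&\le Cr_i+C|\Theta_i|\,|X(x_i)|\\
&\le Crc^{-2}|X(\varphi_tx)|,
\end{align*}
which gives (b). Next, $\Phi(y,T')=\sum_{i<n}\Phi(y_i,\ell-\theta_{i+1})$. If $\beta$ is a H\"older exponent of $\phi$, it follows that
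$$
|\Phi(y,T)-\Phi(x,T)|\le2\|\phi\|_\infty\sum_{i=1}^n|\theta_i|+C\sum_{i=0}^{n-1}r_i^\beta.
$$
By~\eqref{e.small} this is at most $1$ for small $r$, whatever the value of $n$. This is (c).

Finally, we may assume from the start that $\delta$ is small. Then (b) shows that the closed orbit we found is not a singularity and is contained in $U$. By (A) it lies in $\Lambda$.
\end{proof}

\subsection{The gluing property}\label{ss.gl}

\begin{proposition}\label{p.gl}
Let $\mu,\nu$ be flow-invariant probability measures on $\Lambda$ that give zero mass to $\Sing(X)$. For every $\delta\in(0,1)$, some compact set $K\subset\Lambda$ with $\mu(K)>0$ and $\nu(K)>0$ has the gluing property at scale $\delta$.
\end{proposition}

\begin{proof}
The derivative of $\log|X|$ along the flow is bounded. By Birkhoff's theorem, $\frac1t\log|X(\varphi_tx)|$ converges as $t\to\pm\infty$, almost everywhere for both measures. By recurrence the limits are $0$, so almost every point lies in some $\Lambda_c$. Fix $c<1/8$ such that $\Lambda_{8c}$ has positive measure for both $\mu$ and $\nu$, and let $\rho=\rho(c,\delta)$.

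\emph{Two periodic points.} Let $\delta_1=\min\{\rho/4,1/(2L_X)\}$. Take $A\subset\Lambda_{8c}$ with $\mu(A)>0$ and with diameter less than both $\rho/4$ and $\rho(8c,\delta_1)$. By recurrence there are $x\in A$ and $T\ge1/c$ with $\varphi_Tx\in A$. Proposition~\ref{p.sh}, with $m=1$ and parameters $(8c,\delta_1)$, gives a periodic point $p=\varphi_{T'}p\in\Lambda$ with $A\subset B(p,\rho/2)$. For $0\le t\le T'$, (a) and (b) give
$$
|X(\varphi_tp)|\ge\tfrac12|X(\varphi_tx)|\ge4c\,2^{-\min\{t,|T-t|\}}\ge2c\,2^{-\min\{t,T'-t\}}.
$$
By periodicity, $p\in\Lambda_{2c}$. Construct $p'\in\Lambda_{2c}$ from $\nu$ in the same way. The compact set
$$
K=\{x\in\Lambda_{8c}:\ d(x,\{p,p'\})\le\rho/2\}
$$
has positive measure for both $\mu$ and $\nu$.

\emph{Four bridges.} Let $q,q'\in\{p,p'\}$. By (B) there is $z\in\Lambda$ whose $\alpha$- and $\omega$-limit sets are the orbits of $q$ and $q'$. The speed $|X|$ is bounded away from zero on the orbit of $z$. So there is $t_0$ such that every point $w$ of this orbit satisfies $|X(\varphi_tw)|\ge c\,2^{-|t|}$ for $|t|\ge t_0$. If $w$ is close enough to $q$ or to $q'$, the same inequality holds for $|t|\le t_0$, because $q,q'\in\Lambda_{2c}$. Hence the orbit of $z$ contains a segment of length at least $1/c$, with both ends in $\Lambda_c$, that starts in $B(q,\rho/2)$ and ends in $B(q',\rho/2)$. Fix one such \emph{bridge} for each of the four pairs $(q,q')$. Let $\tau$ be an integer that exceeds their lengths by at least $2$.

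Given $K$-loops of lengths at least $\tau$, insert the appropriate bridge between consecutive loops, and between the last loop and the first. All the jumps are smaller than $\rho$, so Proposition~\ref{p.sh} applies with parameters $(c,\delta)$. By (a), each gap differs from the length of a bridge by at most $2\delta$, which gives (G1). Conclusions (b) and (c) give (G2) and (G3).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{m.C}]
Let $\mathcal P$ be a finite Borel partition of $\Lambda$ with diameter less than $\vep_0$. Each atom of $\bigvee_{0\le i<n}f^{-i}\mathcal P$ lies in a $d_n$-ball of radius $\vep_0$. Proposition~\ref{p.ent} and the Shannon--McMillan--Breiman theorem therefore give $h_\mu(f)=h_\mu(f,\mathcal P)$ for all $f$-ergodic $\mu$, and hence for all invariant $\mu$. Choosing $\mathcal P$ with boundary of zero $\mu$-measure shows that entropy is upper semi-continuous at any given $\mu$. So an equilibrium state exists.

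Now let $\mu,\nu$ be ergodic equilibrium states that are not point masses at singularities. By ergodicity they give zero mass to $\Sing(X)$. The time-$T$ map of an ergodic flow is ergodic for all but countably many $T$~\cite{PS}. We may thus choose the factor $T$ at the start of this section so that $\mu$ and $\nu$ are both $f$-ergodic. Propositions~\ref{p.ent} and~\ref{p.gl} give Assumptions (I) and (II) of Theorem~\ref{t.crit}. Hence $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.A} and Corollary~\ref{m.B}]
Take $\cR$ from Theorem~\ref{t.CY}, and let $\Lambda$ be a Lorenz attractor of $X\in\cR$. We may assume that $\Lambda$ is not a single point. As a transitive attracting set, $\Lambda$ is a Lyapunov stable chain recurrence class, satisfies (A), and contains the unstable manifolds of its periodic orbits. Theorem~\ref{t.CY} then gives (B), so Theorem~\ref{m.C} applies.

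The condition $\phi(\sigma)<P(\phi)$ says that the point mass at $\sigma$ is not an equilibrium state. Almost every ergodic component of an equilibrium state is again an equilibrium state. Hence there is exactly one equilibrium state, which proves Theorem~\ref{m.A}.

For the corollary take $\phi=0$. If $\Lambda$ has no singularity, the condition on $\phi$ is empty. Otherwise the homoclinic class $\Lambda$ is not a single periodic orbit, so it contains a horseshoe and $P(0)>0$.
\end{proof}

\end{document}
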